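\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{\bf A Short Proof of Enhanced Approximate Cloaking\\ by SH and FSH Lining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the near-cloak of Li, Liu and Sun \cite{LLS}, in which a
sound-hard layer surrounds the cloaked region. Their main theorem bounds the
scattering amplitude by $C\rho^N$ in $\R^N$, $N\geq2$, where $\rho$ is the
regularization parameter. Its proof inverts a singular integral operator on a
Lipschitz surface. In this paper, we prove the theorem without boundary
integrals or compactness, for all Lipschitz shapes and all dimensions at once.
After the wave is extended into the obstacle, the result follows from
Poincar\'e's inequality, Plancherel's theorem and the triangle inequality. The
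same estimates show that the order $\rho^N$ is attained for every shape. They
also show that the lossy layer of \cite{LLS} reproduces the sound-hard one
within $\rho^{N+\delta}$, for any Lipschitz shape and any passive contents.
\end{abstract}

\section{Introduction}

The purpose of a cloak is to hide both an object and itself from waves sent in
from outside. Transformation optics, which originates with Greenleaf {\it et
al.} \cite{GLU}, Pendry {\it et al.} \cite{PSS} and Leonhardt \cite{Leo},
produces a cloak by opening a point into a cavity. The resulting medium is
singular. Kohn {\it et al.} \cite{KSVW} obtained a regular medium by opening a
region of small size $\rho$ instead, and one then asks how visible the device
is in terms of $\rho$.

For acoustic waves, the answer depends on how the cavity is lined. The lossy
lining in \cite{KOVW} and the sound-soft lining in \cite{Liu09} leave an error
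of order $|\ln\rho|^{-1}$ in 2D and $\rho$ in 3D. In \cite{LLS}, Li, Liu and
Sun showed that a sound-hard (SH) lining reduces the error to $\rho^N$. Their
proof, written out for $N=2,3$, uses layer potentials and Verchota's
invertibility theorem \cite{Ver}. They also proposed a dense lossy layer, the
finite sound-hard (FSH) lining, and analyzed it for balls with uniform
contents. The FSH analysis was extended to smooth convex shapes and arbitrary
contents in \cite{LS,Liu13}, again by layer potentials.

In this work, we give a simpler proof of the main theorem,
\cite[Theorem~2.1]{LLS}. As there, visibility is measured by the scattering
amplitude. The problem reduces to scattering by a small sound-hard obstacle,
and we extend the total wave into it. The extended wave solves a free-space
equation with a source in the obstacle. The obstacle holds at most a fixed
fraction, less than one, of the energy in a neighborhood of comparable size.
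On the other hand, convolution with the free Green's function has norm at most
$1+o(1)$ on that scale. The source term can therefore be absorbed, and the
theorem follows.

The ingredients have a history. The extension we use is standard for
perforated domains; see \cite{RT,CS} and \cite[Lemma~7.2]{FLO}. The idea of
obtaining a contraction by comparing interior and exterior energies goes back
to Poincar\'e's work on Neumann's method; see \cite{SW,Cos}. It is also akin to
Widman's hole-filling \cite{Wid}. The closest argument known to us is
Schneider's \cite{Sch}, who proved convergence of a Lippmann--Schwinger
iteration for static periodic media with pores. We also mention that a
Lippmann--Schwinger operator is used in \cite{CHV} to treat a dispersive cloak
with a sound-soft lining. Our contribution is the direct argument for the
scattering problem, uniform in $\rho$.

Section 2 recalls the SH construction and contains the whole proof of the main
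theorem. Section 3 applies its two estimates to the FSH construction. Section
4 compares the argument with the earlier ones.

\section{Transformation acoustics and the SH construction}

Fix $N\geq2$ and a wave number $k>0$. Let $D\Subset\Omega$ be bounded
Lipschitz domains in $\R^N$, with $0\in D$ and $\Omega\setminus\bar D$
connected. For a set $O$ we write $O_\rho=\{\rho x;\ x\in O\}$. The incident
wave is $u^i(x)=e^{ikx\cdot d}$, $d\in\mathbb{S}^{N-1}$. A solution $w$ of
$(\Delta+k^2)w=0$ outside a ball is {\it radiating} if
$\partial_rw-ikw=o(r^{-(N-1)/2})$ uniformly as $r=|x|\to\infty$. Its {\it
amplitude} is the coefficient of $e^{ikr}r^{-(N-1)/2}$ in its expansion at
infinity, a function of $\hat x=x/|x|$.

Let $F:\bar\Omega\setminus D_\rho\to\bar\Omega\setminus D$ be bi-Lipschitz,
orientation-preserving and equal to the identity on $\partial\Omega$. Extend
it by the identity outside $\Omega$. The SH construction places in
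$\Omega\setminus\bar D$ the medium
\[
\sigma_c=\frac{F'(F')^T}{\det F'}\circ F^{-1},\qquad
q_c=\frac{1}{\det F'}\circ F^{-1},
\]
in which the wave solves $\nabla\cdot(\sigma_c\nabla u)+k^2q_cu=0$, with zero
conormal derivative on $\partial D$. By a change of variables, $v=u\circ F$ is
the total wave for the sound-hard obstacle $D_\rho$. That is, $v$ is $H^1$ on
bounded open subsets of $\R^N\setminus\bar D_\rho$, the wave $v-u^i$ is
radiating, and
\begin{equation}\label{eq:virtual}
\int_{\R^N\setminus\bar D_\rho}(\nabla v\cdot\nabla\phi-k^2v\phi)\,dx=0
\qquad\mbox{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
Since $u=v$ outside $\Omega$, the scattering amplitude
$\mathcal A(\hat x,d)$ of the device is the amplitude of $v-u^i$.

From scattering theory we need only the following textbook facts about free
space (cf.\ \cite[Chapter~9]{McL}). The outgoing fundamental solution
\[
G(x)=\frac i4\left(\frac{k}{2\pi|x|}\right)^{(N-2)/2}H^{(1)}_{(N-2)/2}(k|x|)
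\]
is a tempered distribution with $-(\Delta+k^2)G=\delta_0$. If $f$ is a
compactly supported distribution, the unique radiating solution of
$-(\Delta+k^2)w=f$ in $\R^N$ is $G*f$. Its amplitude is
\begin{equation}\label{eq:amplitude}
\gamma\,\langle f,e^{-ik\hat x\cdot y}\rangle,\qquad
\gamma=\frac{e^{-i(N-3)\pi/4}}{2k}\left(\frac{k}{2\pi}\right)^{(N-1)/2},
\end{equation}
where $f$ acts in the variable $y$. All pairings are bilinear.

We can now state and prove the main theorem of \cite{LLS}.

\begin{thm}\label{thm:main}
There are positive constants $\rho_0$ and $C$, depending only on $k$ and $D$,
such that for $0<\rho<\rho_0$ the scattering amplitude of \eqref{eq:virtual}
obeys
\[
|\mathcal A(\hat x,d)|\leq C\rho^N\qquad
\mbox{for all }\hat x,d\in\mathbb{S}^{N-1}.
\]
\end{thm}

\begin{proof}
Problem \eqref{eq:virtual} does not involve $\Omega$, so we may fix one
$\Omega$ for each $D$. Assume $k\rho\leq1$. For an open set $O$ and a bounded
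linear functional $f$ on $H^1(D_\rho)$, put
\[
\|\phi\|_O^2=\int_O(|\nabla\phi|^2+k^2|\phi|^2)\,dx,\qquad
\|f\|_*=\sup_{\|\phi\|_{D_\rho}\leq1}|\langle f,\phi\rangle|.
\]
We regard $f$ as a distribution on $\R^N$ supported in $\bar D_\rho$.

\medskip
We first claim that there is $\eta>0$, independent of $\rho$, such that every
$w\in H^1(\Omega_\rho\setminus\bar D_\rho)$ has an extension in
$H^1(\Omega_\rho)$, linear in $w$ and still denoted by $w$, with
\begin{equation}\label{eq:one}
(1+3\eta)\|w\|_{D_\rho}\leq\|w\|_{\Omega_\rho}.
\end{equation}
The set $U=\Omega\setminus\bar D$ is bounded, connected and Lipschitz. Hence
it has a bounded linear extension operator $P:H^1(U)\to H^1(\Omega)$, and
Poincar\'e's inequality $\|z-m\|_{H^1(U)}\leq C\|\nabla z\|_{L^2(U)}$ holds,
where $m$ is the mean of $z$ over $U$. Extend $z(x)=w(\rho x)$ from $U$ to
$\Omega$ as $m+P(z-m)$. Then
\[
\begin{split}
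\int_D\big(|\nabla z|^2+(k\rho)^2|z|^2\big)\,dx
&\leq2\|P(z-m)\|_{H^1(\Omega)}^2+2(k\rho)^2|D|\,|m|^2\\
&\leq L\int_U\big(|\nabla z|^2+(k\rho)^2|z|^2\big)\,dx,
\end{split}
\]
with $L$ depending only on $D$ and $\Omega$. Scaling back gives
$\|w\|_{D_\rho}^2\leq L(\|w\|_{\Omega_\rho}^2-\|w\|_{D_\rho}^2)$. This is
\eqref{eq:one}, with $(1+3\eta)^2=1+1/L$.

\medskip
Our second claim is that, for $\rho$ less than some $\rho_0$ and for all $f$,
\begin{equation}\label{eq:two}
\|G*f\|_{\Omega_\rho}\leq(1+2\eta)\|f\|_*.
\end{equation}
Fix $R>k$ with $(R^2+k^2)/(R^2-k^2)\leq1+\eta$. Fix
$\psi\in C_c^\infty(\R^N)$ with $0\leq\psi\leq1$ and $\psi(\xi)=1$ for
$|\xi|\leq R$. Since $(|\xi|^2-k^2)\widehat G=1$, we have $G=G_1+G_2$, where
\[
\widehat G_1=\psi\,\widehat G,\qquad
\widehat G_2=\frac{1-\psi}{|\xi|^2-k^2}.
\]
By Plancherel's theorem and the choice of $R$,
\begin{equation}\label{eq:high}
\begin{split}
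\|G_2*f\|_{\R^N}^2
&=\int(|\xi|^2+k^2)\,|\widehat G_2\widehat f\,|^2\,\frac{d\xi}{(2\pi)^N}\\
&\leq(1+\eta)^2\int\frac{|\widehat f\,|^2}{|\xi|^2+k^2}\,\frac{d\xi}{(2\pi)^N}
\leq(1+\eta)^2\|f\|_*^2.
\end{split}
\end{equation}
The last step holds because the last integral is the squared norm of $f$ dual
to $\|\cdot\|_{\R^N}$, and $\|\phi\|_{D_\rho}\leq\|\phi\|_{\R^N}$. The
function $G_1$ is independent of $\rho$, and it is smooth because
$\widehat G_1$ has compact support. So for $x\in\Omega_\rho$ and
$|\alpha|\leq1$,
\[
|\partial^\alpha(G_1*f)(x)|
\leq\|f\|_*\,\|(\partial^\alpha G_1)(x-\cdot)\|_{D_\rho}
\leq C\rho^{N/2}\|f\|_*.
\]
Squaring and integrating over $\Omega_\rho$, we find
\begin{equation}\label{eq:low}
\|G_1*f\|_{\Omega_\rho}\leq C\rho^N\|f\|_*.
\end{equation}
Now \eqref{eq:high} and \eqref{eq:low} give \eqref{eq:two} as soon as
$C\rho^N\leq\eta$.

\medskip
To finish, extend $v$ into $D_\rho$ as in \eqref{eq:one} and define
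\begin{equation}\label{eq:source}
\langle f_v,\phi\rangle=\int_{D_\rho}(\nabla v\cdot\nabla\phi-k^2v\phi)\,dx,
\qquad\mbox{so that}\quad\|f_v\|_*\leq\|v\|_{D_\rho}.
\end{equation}
Adding this integral to \eqref{eq:virtual} shows that $-(\Delta+k^2)v=f_v$ in
$\R^N$. Hence $v=u^i+G*f_v$. By \eqref{eq:one}, the triangle inequality and
\eqref{eq:two},
\[
(1+3\eta)\|v\|_{D_\rho}\leq\|v\|_{\Omega_\rho}
\leq\|u^i\|_{\Omega_\rho}+(1+2\eta)\|v\|_{D_\rho}.
\]
A plane wave has norm $k\sqrt{2|O|}$ on $O$, and so
\begin{equation}\label{eq:v}
\|v\|_{D_\rho}\leq\eta^{-1}k\sqrt{2|\Omega|}\,\rho^{N/2}.
\end{equation}
By \eqref{eq:amplitude}, we conclude that
\[
|\mathcal A(\hat x,d)|
\leq|\gamma|\,\|v\|_{D_\rho}\,\|e^{-ik\hat x\cdot y}\|_{D_\rho}
\leq\frac{2|\gamma|k^2\sqrt{|D|\,|\Omega|}}{\eta}\,\rho^N.\qedhere
\]
\end{proof}

In \cite{LLS}, the order $\rho^N$ is shown to be optimal for discs and balls
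by series expansions. The estimates above give this for every $D$ and $N$.
Indeed, $R$ may be taken as large as we like in \eqref{eq:high} and
\eqref{eq:low}, and $\widehat G_2$ vanishes for $|\xi|\leq R$. Thus
$\|G_2*f\|_{L^2(\R^N)}\leq R^{-1}\|G_2*f\|_{\R^N}$, and \eqref{eq:v} gives
\[
\|v-u^i\|_{L^2(D_\rho)}\leq(CR^{-1}+C_R\,\rho^N)\rho^{N/2},
\]
with $C$ independent of $R$. Letting $\rho\to0$ and then $R\to\infty$, we see
that $\int_{D_\rho}v\,dx=|D|\rho^N+o(\rho^N)$. Moreover,
$\|\cos(k\hat x\cdot y)-1\|_{D_\rho}\leq C\rho^{N/2+1}$. Therefore
\begin{equation}\label{eq:sharp}
\begin{split}
\mathcal A(\hat x,d)+\mathcal A(-\hat x,d)
&=2\gamma\langle f_v,1\rangle+\mathcal O(\rho^{N+1})\\
&=-2\gamma k^2|D|\,\rho^N+o(\rho^N),
\end{split}
\end{equation}
and no choice of shape improves the exponent in Theorem~\ref{thm:main}.

\section{Near-cloak with a lossy lining}

We now show that \eqref{eq:one} and \eqref{eq:two} also yield the second
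theorem of \cite{LLS}, without its restriction to balls and uniform contents.
Let the open set $M\Subset D$ be the cloaked region; in \cite{LLS},
$M=D_{1/2}$. Suppose that $F(x)=x/\rho$ on $\partial D_\rho$, and continue $F$
by this formula into $D_\rho$. The FSH device is the push-forward by $F$ of
the medium
\begin{equation}\label{eq:medium}
\sigma,\ q=\begin{cases}
I,\ 1&\mbox{in }\R^N\setminus D_\rho,\\
c\rho^{2+2\delta}I,\ a+ib&\mbox{in }D_\rho\setminus M_\rho,\\
\sigma_a,\ q_a&\mbox{in }M_\rho.
\end{cases}
\end{equation}
Here $a,b,c,\delta$ are fixed positive numbers. The contents may depend on
$\rho$ and are only assumed {\it passive}: $\sigma_a$ is real, symmetric,
bounded and uniformly elliptic, and $q_a$ is bounded with $\Im q_a\geq0$. No
constant below depends on them.

Let $u\in H^1_{loc}(\R^N)$ be any solution of
$\nabla\cdot(\sigma\nabla u)+k^2qu=0$ with $u-u^i$ radiating. Outside $\Omega$
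it agrees with the physical wave. Its flux through $\partial D_\rho$ is
described by
\[
\langle g,\phi\rangle=\int_{D_\rho}(k^2qu\phi-\sigma\nabla u\cdot\nabla\phi)\,dx,
\qquad\phi\in H^1(D_\rho).
\]
By the equation, $g$ vanishes on $H^1_0(D_\rho)$, so $\langle g,\phi\rangle$
depends only on the trace of $\phi$. Let $w$ equal $u$ outside $D_\rho$, and
extend it inside as in \eqref{eq:one}. With the notation \eqref{eq:source}, we
have $-(\Delta+k^2)w=f_w+g$. Hence $z=w-v$ satisfies
\begin{equation}\label{eq:z}
z=G*(f_z+g).
\end{equation}

Following the strategy of \cite{LS}, we use the absorption in the layer to
control the flux. We claim that, for small $\rho$,
\begin{equation}\label{eq:flux}
\|g\|_*\leq C\rho^\delta\|w\|_{D_\rho}.
\end{equation}
Put $h=\rho^{1+\delta}$ and
$\chi(x)=\max\{0,1-\mathrm{dist}(x,\partial D_\rho)/h\}$, so that
$h|\nabla\chi|\leq1$. For small $\rho$, the strip
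$S=\{x\in D_\rho;\ \chi(x)>0\}$ lies in the lossy layer, where
$\sigma=ch^2I$. Set
\[
[\phi]^2=\int_S(h^2|\nabla\phi|^2+|\phi|^2)\,dx,\qquad
Y^2=\int_S(h^2\chi^2|\nabla u|^2+|u|^2)\,dx.
\]
Since $\phi$ and $\chi^2\phi$ have the same trace,
\begin{equation}\label{eq:cut}
\langle g,\phi\rangle=\int_S\Big(k^2(a+ib)\chi^2u\phi
-ch^2\chi\nabla u\cdot(\chi\nabla\phi+2\phi\nabla\chi)\Big)\,dx.
\end{equation}
In particular, $|\langle g,\phi\rangle|\leq CY[\phi]$. The definition of $g$
and passivity give
\[
k^2b\int_S|u|^2\,dx\leq\Im\langle g,\bar u\rangle.
\]
Taking $\phi=\bar u$ in \eqref{eq:cut} and using Young's inequality gives
\[
\frac c2\int_Sh^2\chi^2|\nabla u|^2\,dx
\leq|\langle g,\bar u\rangle|+C\int_S|u|^2\,dx.
\]
As $u$ and $w$ have the same trace, these two inequalities imply
\[
Y^2\leq C|\langle g,\bar u\rangle|=C|\langle g,\bar w\rangle|\leq CY[w].
\]
Thus $Y\leq C[w]$, and $|\langle g,\phi\rangle|\leq C[w][\phi]$.

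It remains to estimate $[\,\cdot\,]$. On the Lipschitz domain $D$ we have, for
small $t>0$,
\[
\int_{\{x\in D;\ \mathrm{dist}(x,\partial D)<t\}}|\phi|^2\,dx
\leq Ct\,\|\phi\|_{H^1(D)}^2.
\]
Indeed, in each of finitely many boundary charts this strip has vertical width
at most $Ct$. On a vertical segment of fixed length,
$\sup|\phi|^2\leq C\int(|\phi|^2+|\phi'|^2)$, and we integrate over the
segments. Taking $t=\rho^\delta$, rescaling, and using $h^2\leq\rho^\delta$,
we obtain $[\phi]^2\leq C\rho^\delta\|\phi\|_{D_\rho}^2$. This proves
\eqref{eq:flux}.

The extension is linear, so $z$ obeys \eqref{eq:one}. By \eqref{eq:z} and
\eqref{eq:two},
\[
(1+3\eta)\|z\|_{D_\rho}\leq(1+2\eta)\big(\|z\|_{D_\rho}+\|g\|_*\big),
\]
and hence $\|z\|_{D_\rho}\leq C\|g\|_*$. Since $w=v+z$, \eqref{eq:flux} and
\eqref{eq:v} give $\|g\|_*\leq C\rho^\delta(\rho^{N/2}+\|g\|_*)$. For small
$\rho$ the last term is absorbed, and we arrive at
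\[
\|f_z+g\|_*\leq C\rho^{N/2+\delta}.
\]
Finally, apply $f_z+g$ to $e^{-ik\hat x\cdot y}$, and to $G(x-y)$ with
$x\notin\Omega$. Both functions have norm at most $C\rho^{N/2}$ on $D_\rho$,
since $G$ and $\nabla G$ are bounded away from the origin. In view of
\eqref{eq:amplitude}, \eqref{eq:z} and Theorem~\ref{thm:main}, we have proved
the following.

\begin{thm}\label{thm:fsh}
Let $\mathcal A_l(\hat x,d)$ be the amplitude of $u-u^i$ for the medium
\eqref{eq:medium}. There are positive constants $\rho_1$ and $C$, depending
only on $k,D,M,a,b,c,\delta$, such that for $0<\rho<\rho_1$, all passive
contents and all $\hat x,d\in\mathbb{S}^{N-1}$,
\[
|\mathcal A_l(\hat x,d)-\mathcal A(\hat x,d)|
+\sup_{\R^N\setminus\Omega}|u-v|\leq C\rho^{N+\delta}.
\]
In particular, $|\mathcal A_l(\hat x,d)|\leq C\rho^N$.
\end{thm}

\section{Some discussion on different proofs}

The difficulty in Theorem~\ref{thm:main} is to bound the wave near the
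obstacle uniformly as the obstacle shrinks. In \cite{LLS}, this is done on the
boundary. The jump relations give an integral equation, and its right-hand
side is estimated by mapping properties of potentials. The kernel is then
expanded about the Laplace kernel, separately in 2D and 3D, and the limiting
operator is inverted on $L^2(\partial D)$. For Lipschitz $D$ the last step is
Verchota's theorem \cite{Ver}, which rests on the theorem of Coifman, McIntosh
and Meyer \cite{CMM}. The small-inclusion estimates in \cite{LS,Liu13} also
use layer potentials, on smooth boundaries. One could avoid \cite{Ver} by
working in $H^{1/2}(\partial D)$, as in \cite{SW,Cos}. The jump relations, the
invertibility of the static operator and the comparison of kernels would still
be needed.

A second approach to uniform bounds in cloaking is variational and argues by
contradiction; see \cite{NV} for other linings and \cite{LLRU} for convergence
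in very general geometries. One normalizes a sequence of solutions, extracts a
limit by compactness, and identifies it through a uniqueness theorem. This
yields no explicit constant.

In Section 2 the uniform bound \eqref{eq:v} comes from one triangle
inequality. No limit problem is solved, and the behavior of $G$ at the origin
is never examined, so the case $N=2$ needs no separate treatment. The
regularity of $D$ enters only through the Sobolev extension and Poincar\'e
constants of the fixed set $\Omega\setminus\bar D$. The constant $C$ in
Theorem~\ref{thm:main} is explicit in terms of these, $k$, $|D|$ and
$|\Omega|$.

\end{document}
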